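# A short proof of the simplicity criterion for vacuum modules over affine Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorelik and Kac conjectured a criterion for the irreducibility of the vacuum module over an affine Lie superalgebra of positive defect. They proved it in defect one, and Hoyt and Reif proved the remaining cases. We give a short proof of the whole theorem. Reducibility follows from one argument, valid for every type and every positive defect, which needs no denominator identity and no tables of simple roots.

## 1. Introduction

Let $\mathfrak g$ be an (almost) simple complex Lie superalgebra of positive defect, with a nondegenerate even supersymmetric invariant form $B$. Thus $\mathfrak g$ is one of
$$\mathfrak{sl}(m|n)\ (m>n\ge1),\qquad \mathfrak{psl}(n|n),\ \mathfrak{gl}(n|n)\ (n\ge2),$$
$$\mathfrak{osp}(m|2n)\ (m\ge2,\ n\ge1),\qquad D(2,1;a),\qquad F(4),\qquad G(3).$$
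The form on $\mathfrak{sl}(n|n)$ is degenerate, so we treat both of its usual replacements.

Write $x(m)=xt^m$. Let $\hat{\mathfrak g}=\mathfrak g[t,t^{-1}]\oplus\mathbb CK\oplus\mathbb Cd$, where $K$ is central and
$$[x(m),y(n)]=[x,y](m+n)+m\delta_{m,-n}B(x,y)K,\qquad [d,x(m)]=-m\,x(m).$$
The vacuum module $V^k$ is induced from a line $\mathbb C|0\rangle$ on which $\mathfrak g[t]\oplus\mathbb Cd$ acts by zero and $K$ acts by $k\in\mathbb C$.

The Casimir element $\Omega$ has a single eigenvalue $2h^\vee$ on $\mathfrak g$. It acts as a scalar if $\mathfrak g$ is simple, and nilpotently on $\mathfrak{gl}(n|n)$. Put $\kappa=k+h^\vee$, and let $(\cdot,\cdot)$ be the form on weights induced by $B$.

**Theorem.** *The module $V^k$ is reducible if and only if $\kappa/(\alpha,\alpha)\in\mathbb Q_{\ge0}$ for some even root $\alpha$.*

Replacing $(B,k)$ by $(cB,k/c)$ changes neither condition, so we may rescale $B$ freely.

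### Previous work

Gorelik and Kac [GK1] computed the vacuum determinant by the methods of Jantzen [J] and Kac–Kazhdan [KK]. They conjectured the Theorem and proved it in defect one and for $\mathfrak{gl}(2|2)$. The difficulty is that the exponents in their determinant are alternating sums, and one must decide when these vanish.

Hoyt and Reif [HR] settled defect at least two. They isolate one term of such a sum, at a large multiple of a root, using the quadratic equation given by the Casimir operator. Their proof uses seventeen choices of simple roots, four tables, the Kac–Wakimoto denominator identity, and a separate argument for $D(n+2|n)$. It relies on [GK1] for defect one and for irreducibility. The later paper [GK2] quotes the Theorem from these two sources, and I know of no other proof.

### What is new

We keep the determinant method, and the idea from [HR] of isolating a term by the Casimir equation. The new point is the choice of that term.

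Hoyt and Reif start from the leading term $e^\rho$ of the Weyl denominator. In positive defect the denominator has a pole, so its expansion is infinite. We start from a term $e^\nu$ so far down the expansion that its reflection does not occur at all. This removes the one serious source of cancellation, and with it the case analysis (§4).

The converse (§5) is a highest weight argument, with a short sign check for $\mathfrak{sl}(m|1)$, $\mathfrak{osp}(2|2m)$ and $D(2,1;a)$ with $a\notin\mathbb Q$. We also reprove the form of the determinant formula that we need (§3). No result of [GK1] or [HR] is assumed.

## 2. Notation and standard facts

Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak g_{\bar0}$, let $\Delta$ be the set of roots, and put $Q=\mathbb Z\Delta$. Each weight space $\mathfrak g_\beta$, for $\beta\in\Delta\cup\{0\}$, is purely even or purely odd. Put $\sigma_\beta=1$ or $-1$ accordingly, and $m_\beta=\sigma_\beta\dim\mathfrak g_\beta$. We write $|\mu|^2=(\mu,\mu)$, which need not be positive.

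We use three facts, all visible from the list of root systems in [K1].

* **(F1)** The even roots form a union of mutually orthogonal irreducible reduced root systems. On the real span of each, the form is a nonzero multiple of a positive definite form. Their Weyl group $W$ preserves the form and the numbers $m_\beta$. For $\alpha$ even and $\beta\in\Delta$, we have $2(\beta,\alpha)/(\alpha,\alpha)\in\mathbb Z$.
* **(F2)** If $\beta$ is an odd non-isotropic root, then $m_\beta=-1$ and $2\beta$ is an even root.
* **(F3)** Every even root is non-orthogonal to some isotropic root.

Only (F3) requires positive defect.

An *ordering* is a real linear functional $\xi$ on $\mathbb R\Delta$ that is injective on $Q$. Orderings are dense among all functionals. An ordering determines the positive roots, and hence
$$\rho=\tfrac12\sum_{\beta>0}m_\beta\beta,\qquad R=e^\rho\prod_{\beta>0}(1-\sigma_\beta e^{-\beta})^{m_\beta}.$$
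We expand $R$ in powers of the $e^{-\beta}$, $\beta>0$. The set of exponents with nonzero coefficient is denoted $\operatorname{supp}R$.

In characters, $q^Ne^\mu$ records the $d$-eigenvalue $N$ and the $\mathfrak h$-weight $\mu$. By the PBW theorem,
$$\chi:=\operatorname{ch}V^k=\prod_{l\ge1}\ \prod_{\beta\in\Delta\cup\{0\}}(1-\sigma_\beta q^le^\beta)^{-m_\beta}.$$

Finally, write $\Omega=\sum_iu_iu^i$ in dual bases, and put $S_n=\sum_{j\in\mathbb Z}\sum_i{:}u_i(-j)u^i(j+n){:}$. The Sugawara computation [K3, §5.7], which uses only the stated properties of $B$, gives
$$[S_n,x(m)]=-m\,\big((2k+\Omega)x\big)(m+n)\tag{1}$$
on highest weight modules of level $k$.

## 3. The determinant criterion

This section is a one-variable version of the argument in [J, KK, GK1].

**Lemma.** *Let $M\subseteq V^k$ be a submodule. Every monomial $q^Ne^\mu$ occurring in $R\,\chi^{-1}\operatorname{ch}M$ satisfies*
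$$|\mu|^2-|\rho|^2=2\kappa N.\tag{2}$$
*In particular, taking $M=V^k$,*
$$|\nu|^2=|\rho|^2\quad\text{for all }\nu\in\operatorname{supp}R.\tag{3}$$

*Proof.* Put $C=S_0-2\kappa d$. By (1), $[C,x(m)]=-m\big((\Omega-2h^\vee)x\big)(m)$, and $\Omega-2h^\vee$ is nilpotent on $\mathfrak g$. Hence, on a level $k$ module with highest weight $(N,\lambda)$, the operator $C$ has the single generalized eigenvalue
$$|\lambda+\rho|^2-|\rho|^2-2\kappa N.$$
On $V^k$, and so on all its subquotients, this eigenvalue is $0$.

Expand $\operatorname{ch}M$ in irreducible characters, and invert the unitriangular relation between Verma and irreducible characters, as in [K2, §§9.7–9.8]. This writes $\operatorname{ch}M$ as a locally finite combination of characters of Verma modules with eigenvalue $0$. The Verma module with highest weight $(N,\lambda)$ has character $q^Ne^{\lambda+\rho}\chi/R$, and the Lemma follows. ∎

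For $N\ge1$ put
$$P_N=\sum_{r\mid N}\ \sum_{\beta\in\Delta\cup\{0\}}m_\beta\,\sigma_\beta^{\,r}\,e^{r\beta}.$$

**Proposition.** *There are $W$-invariant finite sums $f_N(k)\in\mathbb Z[Q]$, for $N\ge1$, independent of the ordering, such that:*

1. *$V^k$ is reducible if and only if some $f_N(k)$ is nonzero;*
2. *for every ordering, $Rf_N(k)$ is the sum of those terms of $RP_N$ whose exponent $\mu$ satisfies (2).*

*Proof.* Let $\mathcal V$ be the vacuum module over $\mathbb C[z]$ on which $K$ acts as $z$. Let $Y$ run over the PBW monomials in $t^{-1}\mathfrak g[t^{-1}]$ of weight $(N,\mu)$. Let $X$ run over the monomials of opposite weight in the dual basis of $t\mathfrak g[t]$. The equations $XY|0\rangle=G_{XY}(z)|0\rangle$ define a square matrix $G^{N,\mu}(z)$.

*The degree of the determinant.* Multiply every generator $x(m)$ by $z^{-1/2}$ and let $z\to\infty$. The relations tend to those of a Heisenberg superalgebra, for which the matrix is diagonal and invertible. So $\det G^{N,\mu}\neq0$, and its degree is the sum of the lengths of the monomials $Y$. Therefore
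$$\sum_{N,\mu}\deg\det G^{N,\mu}\;q^Ne^\mu=\frac{\partial}{\partial y}\bigg|_{y=1}\prod_{l,\beta}(1-y\sigma_\beta q^le^\beta)^{-m_\beta}=\chi\sum_{N\ge1}P_Nq^N.\tag{4}$$

*The zeros of the determinant.* Consider the submodule of those $v\in\mathcal V$ such that every element of $U(\hat{\mathfrak g})v$ has its $|0\rangle$-coefficient divisible by $(z-k)^i$. Let $M_i$ be its image in $V^k$. This is the Jantzen filtration, and $M_1$ is the maximal proper submodule. The Smith normal form of $G^{N,\mu}$ gives
$$\sum_{i\ge1}\operatorname{ch}M_i=\sum_{N,\mu}\operatorname{ord}_{z=k}\det G^{N,\mu}\;q^Ne^\mu .$$
Define $f_N(k)$ by writing this series as $\chi\sum_{N\ge1}f_N(k)q^N$. The $d$-eigenspaces of $V^k$ and of the $M_i$ are finite-dimensional $\mathfrak g$-modules, so each $f_N(k)$ is a finite $W$-invariant sum. Assertion 1 is clear.

The degree of a polynomial is the sum of the orders of its zeros. So (4) gives
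$$RP_N=\sum_{k\in\mathbb C}Rf_N(k),$$
with finitely many nonzero summands. By the Lemma, the summand indexed by $k$ is supported on the quadric (2). As $N\ge1$, these quadrics are disjoint for distinct $k$. This proves assertion 2. ∎

## 4. The condition implies reducibility

Suppose first that $\kappa=0$. If $\mathfrak g$ is simple, (1) shows that $\mathfrak g[t]$ kills the nonzero vector $S_{-2}|0\rangle$, which therefore generates a proper submodule. If $\mathfrak g=\mathfrak{gl}(n|n)$, then $k=0$ and $V^k$ has a one-dimensional quotient.

Now suppose that $\kappa/(\alpha,\alpha)\in\mathbb Q_{>0}$ for an even root $\alpha$. Replace $\alpha$ by $\alpha/2$ if that is a root. The only positive multiples of $\alpha$ in $\Delta$ are then $\alpha$ and, if $\alpha$ is odd, $2\alpha$.

Rescale $B$ so that $(\alpha,\alpha)=2$. Then $\kappa\in\mathbb Q_{>0}$. Call $(\mu,\alpha)$ the *height* of $\mu$. By (F1) and (F2), roots have integer height, and this height is even if $\alpha$ is odd.

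Choose an ordering so close to the height function that all roots of positive height are positive. Then
$$(\nu,\alpha)\le(\rho,\alpha)\quad\text{for all }\nu\in\operatorname{supp}R.\tag{5}$$

**Step 1. There is $\nu\in\operatorname{supp}R$ whose reflection $s_\alpha\nu$ is not in $\operatorname{supp}R$.**

The reflection reverses heights. By (5), it suffices to show that heights on $\operatorname{supp}R$ are unbounded below.

Write $R=e^\rho R_0R_+$, separating the roots of height zero from those of positive height. The series $R_0$ is invertible and lies in height zero. The series $R_+$ has finitely many terms of each height. If heights on $\operatorname{supp}R$ were bounded below, $R_+$ would therefore be a finite sum. Then
$$R_+\prod_{\beta\text{ odd},\ (\beta,\alpha)>0}(1+e^{-\beta})^{\dim\mathfrak g_\beta}=\prod_{\beta\text{ even},\ (\beta,\alpha)>0}(1-e^{-\beta})$$
would be an identity of entire functions on $\mathfrak h$.

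By (F3), there is an isotropic root $\gamma$ of positive height. The left side vanishes on the affine hyperplane $\gamma=\pi i$. The right side does not vanish identically there, because no even root is proportional to $\gamma$. This is a contradiction.

Fix such a $\nu$.

**Step 2. The height $(\nu,\alpha)$ is an integer, and it is odd if $\alpha$ is odd.**

Since $\nu\in\rho+Q$, it suffices to prove this for
$$(\rho,\alpha)=\tfrac12\sum_{(\beta,\alpha)>0}m_\beta(\beta,\alpha).$$
The involution $\beta\mapsto-s_\alpha\beta$ preserves both height and $m_\beta$. A two-element orbit contributes the integer $m_\beta(\beta,\alpha)$, which is even if $\alpha$ is odd. The fixed points are the multiples of $\alpha$. They contribute $1$ if $\alpha$ is even, and $-1+2=1$ if $\alpha$ is odd.

**Step 3. A term that does not cancel.**

Take a large positive integer $l$ with $l\kappa\in2\mathbb Z$, and put
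$$r=l\kappa-(\nu,\alpha),\qquad N=rl,\qquad \mu=\nu+r\alpha.$$
Then $r$ is a large positive integer, and it is odd if $\alpha$ is odd. By (3),
$$|\mu|^2-|\rho|^2=2r\big((\nu,\alpha)+r\big)=2\kappa N.$$
By the Proposition, it remains to show that $e^\mu$ occurs in $RP_N$. For this it suffices to show that, when $l$ is large, the only solution of
$$\mu=\nu'+r'\beta,\qquad \nu'\in\operatorname{supp}R,\quad r'\in\mathbb Z_{\ge1},\quad\beta\in\Delta\cup\{0\}$$
is $(\nu',r',\beta)=(\nu,r,\alpha)$.

There are finitely many $\beta$, so we may fix $\beta$ and let $r$ grow. Put $x=\nu'-\nu=r\alpha-r'\beta$. From (5) and (3) we obtain
$$r'(\beta,\alpha)\ge2r-(\rho-\nu,\alpha),\tag{6}$$
$$|x|^2+2(\nu,x)=0.\tag{7}$$
For large $r$, inequality (6) forces $(\beta,\alpha)>0$.

If $\beta$ were isotropic, (7) would give
$$r'(\beta,\alpha)=r\cdot\frac{r+(\nu,\alpha)}{r+(\nu,\beta)/(\beta,\alpha)}=r+O(1),$$
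contradicting (6).

So $\beta$ is non-isotropic and not orthogonal to $\alpha$. By (F1) and (F2), $\alpha$ and $\beta$ lie in a real subspace on which the form is positive definite. On that subspace, (7) bounds $x$ independently of $r$. The distance from $r\alpha$ to the line $\mathbb R\beta$ is thus bounded, and for large $r$ this forces $\beta\in\mathbb R\alpha$.

Now $x\in\mathbb R\alpha$, so (7) says that $\nu'=\nu$ or $\nu'=s_\alpha\nu$. Step 1 excludes the second possibility. Hence $r'\beta=r\alpha$. We cannot have $\beta=2\alpha$, since then $\alpha$ would be odd and $r=2r'$ would be even. So $\beta=\alpha$ and $r'=r$.

Therefore $V^k$ is reducible. ∎

## 5. Reducibility implies the condition

Suppose that $V^k$ is reducible. Choose $N$ with $f=f_N(k)\ne0$, and put $c=2\kappa N$. We must show that $c\in\mathbb Q_{\ge0}\,(\alpha,\alpha)$ for some even root $\alpha$.

Given any ordering, let $\lambda$ be the highest exponent in $f$. Since $f$ is $W$-invariant, $\lambda$ is dominant for the positive even roots. The highest term of $Rf$ has exponent $\lambda+\rho$. The Proposition and (3) therefore give
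$$\lambda+\rho=\nu+r\beta,\qquad c=(\lambda,\lambda+2\rho)=2r(\nu,\beta)+r^2(\beta,\beta)\tag{8}$$
for some $\nu\in\operatorname{supp}R$, $r\in\mathbb Z_{\ge1}$ and $\beta\in\Delta\cup\{0\}$.

Unless $\mathfrak g=D(2,1;a)$ with $a\notin\mathbb Q$, we can scale the form to be rational on $Q$, and then $c\in\mathbb Q$. If the square lengths of the even roots take both signs, we are done. This covers every $\mathfrak g$ except those below, and in particular all cases of defect at least two.

### The algebras $\mathfrak{sl}(m|1)$ and $\mathfrak{osp}(2|2m)$

Take orthogonal vectors $\varepsilon_1,\dots,\varepsilon_m,\delta$ with $|\varepsilon_i|^2=1$ and $|\delta|^2=-1$. The odd roots form a set $\Gamma\cup-\Gamma$, as follows.

* For $\mathfrak{sl}(m|1)$, the even roots are $\varepsilon_i-\varepsilon_j$, and $\Gamma=\{\varepsilon_i-\delta\}$.
* For $\mathfrak{osp}(2|2m)$, the even roots are $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$, and $\Gamma=\{\pm\varepsilon_i-\delta\}$.

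We must show that $c\ge0$. Below, $\alpha$ runs over the positive even roots and $\gamma$ runs over $\Gamma$. For $\beta\in\Gamma$ we have
$$(\gamma,\beta)\le0,\qquad \sum_\alpha|(\alpha,\beta)|=-\sum_\gamma(\gamma,\beta).\tag{9}$$
Indeed, both sides of the equality are $m-1$ for the first algebra and $2m$ for the second.

Grade $Q$ by giving the even roots degree $0$ and the roots in $\Gamma$ degree $1$. Replacing $\Gamma$ by $-\Gamma$ if necessary, we may assume that some exponent in $f$ has degree $\ge0$. Choose the ordering so close to the degree function that $\Gamma$ is positive and $\deg\lambda\ge0$.

If $\deg\lambda=0$, then $\lambda$ lies in the real span of the even roots, which is orthogonal to $\sum_\gamma\gamma$. By dominance, $c=|\lambda|^2+\sum_\alpha(\lambda,\alpha)\ge0$.

If $\deg\lambda>0$, then $\beta\in\Gamma$ in (8), because $\deg\nu\le\deg\rho$. The product defining $R$ shows that
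$$\nu=\tfrac12\sum_\alpha\pm\alpha-\sum_\gamma\big(n_\gamma+\tfrac12\big)\gamma,\qquad n_\gamma\ge0.$$
By (9), $(\nu,\beta)\ge0$. Hence $c=2r(\nu,\beta)\ge0$.

### The algebra $D(2,1;a)$ with $a\notin\mathbb Q$

In a suitable basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$, the even roots are $\pm2\varepsilon_i$ and the odd roots are $(\pm1,\pm1,\pm1)$. After scaling, the form is $|x|^2=\sum b_ix_i^2$ with $(b_1,b_2,b_3)=(-1-a,1,a)$. Up to a scalar, the only rational linear relation among the $b_i$ is $b_1+b_2+b_3=0$.

Choose the ordering close to the first coordinate, with $\varepsilon_2$ and $\varepsilon_3$ positive. Then $\rho=(-1,1,1)$, so $\nu\in\mathbb Z^3$ and $\nu_1\le-1$. By (3), $\sum b_i\nu_i^2=0$. Hence $\nu=(-n,\pm n,\pm n)$ with $n\ge1$.

Dominance gives $0\le\lambda_1=1-n+r\beta_1$, so $\beta_1\ge0$. We now evaluate (8).

* If $\beta_1=0$, then $n=1$. So $c=0$ or $c=4r(r\pm1)b_i$ with $i\in\{2,3\}$.
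* If $\beta_1=1$, then $c=2rn(-b_1\pm b_2\pm b_3)\in4rn\cdot\{0,\,-b_1,\,b_2,\,b_3\}$.
* If $\beta_1=2$, then $c=4r(r-n)b_1$.

Thus
$$c\in\mathbb Zb_1\cup\mathbb Z_{\ge0}b_2\cup\mathbb Z_{\ge0}b_3.$$
The same argument applies with the indices $1$ and $2$ exchanged. Since no two of the $b_i$ have rational ratio, it shows that $c\notin\mathbb Z_{<0}b_1$. Hence $c\in\mathbb Z_{\ge0}b_i$ for some $i$. As $|2\varepsilon_i|^2=4b_i$, this completes the proof of the Theorem. ∎

## References

[GK1] M. Gorelik and V. Kac, *On simplicity of vacuum modules*, Adv. Math. 211 (2007), 621–677; arXiv:math-ph/0606002.

[GK2] M. Gorelik and V. Kac, *On simplicity of universal minimal W-algebras*, arXiv:2307.14220.

[HR] C. Hoyt and S. Reif, *Simplicity of vacuum modules over affine Lie superalgebras*, J. Algebra 321 (2009); arXiv:0806.2605.

[J] J. C. Jantzen, *Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren*, Math. Ann. 226 (1977), 53–65.

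[K1] V. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[K2] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[K3] V. Kac, *Vertex algebras for beginners*, 2nd ed., American Mathematical Society, 1998.

[KK] V. Kac and D. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. 34 (1979), 97–108.
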